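# Tight memory–regret bounds for online convex optimization in the ℓ₁-ball

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study online convex optimization over the simplex or the $\ell_1$-ball of $\mathbb R^d$, for a learner that keeps only $S$ bits between rounds and faces an oblivious adversary. The optimal regret was known for linear losses, that is, for competing with a single expert. We determine it for convex losses, up to polylogarithmic factors, for all $S$ between a polylogarithmic threshold and $d/128$. If the gradients are bounded by $G$ and have modulus of continuity $\omega$, the minimax regret after $T$ rounds is $G\sqrt{dT/S}+T\omega(1/S)$, capped at $GT$. For adversarial linear regression in the $\ell_1$-ball, this gives the tight rates $\sqrt{dT/S}+T/S$ with the square loss and $\sqrt{dT/S}+T/\sqrt S$ with the absolute loss. The algorithm is efficient and does not need to know $\omega$. It chains small tournaments between coordinates, which draw their candidates from a common Pólya urn.

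## 1. Introduction

Let $\Theta$ be either the probability simplex of $\mathbb R^d$ or the ball $\mathcal B_1=\{\theta:\|\theta\|_1\le1\}$. Convex losses $\ell_1,\dots,\ell_T:\mathbb R^d\to\mathbb R$ are fixed in advance and revealed one at a time. Before seeing $\ell_t$, a learner outputs $\hat\theta_t\in\Theta$. Its regret is
$$
R_T=\sum_{t=1}^T\ell_t(\hat\theta_t)-\min_{\theta\in\Theta}\sum_{t=1}^T\ell_t(\theta).
$$
The learner *uses $S$ bits* if it has states $M_t\in\{0,1\}^S$ such that
$$
\hat\theta_t=\psi_t(M_{t-1},\zeta),\qquad M_t=\phi_t(M_{t-1},\ell_t,\zeta).
$$
Here $\zeta$ is a random seed independent of the losses, and $M_0$ depends only on $\zeta$. Our lower bounds allow arbitrary maps $\psi_t,\phi_t$ and free access to the whole seed. Our algorithm needs only fresh random bits, and $O(S)$ real registers within a round.

The exponentiated gradient algorithm [8] has regret of order $\sqrt{T\ln d}$, but it stores a weight for each coordinate. We ask for the best possible regret when $S\ll d$. Throughout, $\lesssim$ and $\gtrsim$ hide universal constants, $\Lambda=\log_2(dT)$, and $\tilde O$ hides powers of $\Lambda$.

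**Related work.** Linear losses on the simplex form the experts problem. Its memory cost was first studied by Srinivas, Woodruff, Xu and Zhou [14], who proved a regret lower bound of order $\sqrt{dT/S}$. Shamir [13] had obtained the same order under related information constraints. Peng and Zhang [11] gave the first algorithm with sublinear regret and memory for arbitrary oblivious sequences, and their bound was improved in [1]. Peng and Rubinstein [10] reached the optimal regret $\tilde O(\sqrt{dT/S})$. Guarantees on intervals were added in [4].

All these algorithms compete with one expert. Peng and Rubinstein [10, §1.2] ask whether small-space algorithms also exist for the problems of learning and optimization that use experts as a subroutine. Competing with the best convex combination under convex losses is a basic problem of this kind.

Without a memory bound, one solves it by giving the experts algorithm the linear losses $\nabla\ell_t(\hat\theta_t)$. This fails in small space. The gradients depend on the learner's random choices, so the linearized sequence is no longer oblivious. Against adaptive sequences, sublinear regret requires about $\sqrt d$ bits [10], and order $d$ bits if the adversary sees the current mixture [11].

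Online gradient boosting [3] avoids this dependence by giving each linear learner the gradients at a point built by the earlier ones. Combined with [10], it yields regret $\tilde O((d/S)^{1/3}T^{2/3}+T/S)$ for smooth losses (Section 3.1). This is the best bound that we know how to extract from the literature. Memory-bounded sparse regression has been studied for i.i.d. data [15, 16]. The attribute-efficient Lasso of [7] reads few coordinates per example but keeps $d$ weights.

**Contributions and outline of the paper.** Section 2 treats linear gains. We describe a tournament that holds $O(\ln T)$ candidates at a time. It collects a polylogarithmic fraction of the gain of any fixed candidate $v$, up to an error that depends on the intervals from which $v$ would have won. The idea of asking what would have happened had $v$ been sampled comes from [11]. Its use across dyadic scales comes from [10]. Gains over a baseline are also exploited in [11] and, for a different resource, in [2].

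Section 3 chains about $S$ tournaments by Frank–Wolfe steps, as in [3]. The main new ingredient is that each tournament draws its candidates from an urn enriched by the earlier ones. A single potential then bounds the sum of their errors. As a result, splitting the memory among the tournaments costs only logarithmic factors. Spreading the search over the steps of a greedy method is reminiscent of stochastic greedy maximization [9].

We obtain:

- an efficient learner with regret $\tilde O(G\sqrt{dT/S}+T\omega(1/S))$ (Theorem 3.1);
- a matching lower bound for every modulus $\omega$ (Theorem 3.3);
- tight rates for online regression with the square and absolute losses (Theorem 3.4).

## 2. Linear gains on a finite set

Let $\mathcal V$ be a finite set and let $T=2^L$ with $L\ge2$. In this section, round $t$ brings a gain function $g_t:\mathcal V\to[-1,1]$. The player first chooses weights $q_t\in\mathbb R_+^{\mathcal V}$ of total mass at most one, and then earns $\langle q_t,g_t\rangle$. It may therefore abstain.

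Let $\mathcal D$ be the set of dyadic subintervals of $[T]=\{1,\dots,T\}$, viewed as a binary tree with root $[T]$. If $|I|\ge2$, we write $I^-$ and $I^+$ for the left and right halves of $I$. We put
$$
g(I,v)=\sum_{t\in I}g_t(v),\qquad \tau_I=\big\lceil2\sqrt{|I|\ln T}\big\rceil,\qquad \rho(I,v)=\big(g(I,v)-\tau_I\big)_+ .
$$
We call $\rho(I,v)$ the *reward* of $v$ on $I$.

### 2.1. Betting on one candidate

A *trial* $(I,v)$ is active during $I$ and places a bet $b_t\in[0,1]$ on its *label* $v$. If $|I|<4\ln T$, all its bets are zero. Otherwise, with $\kappa=\sqrt{\ln T/|I|}\le1/2$,
$$
b_t=\frac{z_t}{1+z_t},\qquad z_t=\frac1T\exp\Big(\sum_{s\in I,\ s<t}\big(\kappa g_s(v)-\kappa^2\big)\Big). \tag{1}
$$
This is an exponential weight with a second-order correction [5, 18]. Its prior strongly favors abstention, as in [6, 12].

**Lemma 2.1.** *Every trial satisfies $\sum_{t\in I}b_tg_t(v)\ge\rho(I,v)-\sqrt{|I|}/T$.*

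A trial thus collects its reward, and it costs almost nothing when the reward is zero.

### 2.2. A tournament on the dyadic tree

Set $K=2L+1$ and $A=K(L+1)$.

> **Algorithm 1: Tournament**
>
> **Input:** a label $\xi_I\in\mathcal V$ for each $I\in\mathcal D$, supplied when $I$ begins.
>
> - On each $I\in\mathcal D$, run the trial $(I,\xi_I)$. If $|I|\ge2$, also run the trial $(I^+,c_{I^-})$, where $c_{I^-}$ is the champion of $I^-$.
> - At round $t$, output $q_t=\frac1K\sum b_t\,\delta_v$. The sum is over the active trials, each with its own bet $b_t$ and label $v$.
> - When $I$ ends (shorter intervals first), define its *champion* $c_I$ and *score* $s_I$ as the pair with the largest second entry among the *contestants*
> $$\big(\xi_I,\rho(I,\xi_I)\big),\qquad \big(c_{I^-},\,s_{I^-}+\rho(I^+,c_{I^-})\big),\qquad \big(c_{I^+},s_{I^+}\big).$$
> Ties go to the earliest pair in this list. If $|I|=1$, only the first contestant exists.

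At most $K$ trials are active at any round, so $q_t$ has mass at most one. The first contestant at $I$ has *origin* $I$. The other two inherit the origins of the champions of $I^-$ and $I^+$.

The champion of $[T]$ is called the *winner*. If its origin is $J$, then its label is carried by an active trial at every round $t\ge\min J$. Indeed, either $t\in J$, or $t\in I^+$ for some $I$ with $J\subseteq I^-$, and in that case the label is $c_{I^-}$.

**Definition 2.1 (open intervals).** An interval $J\in\mathcal D$ is *open for $v$* if, after replacing $\xi_J$ by $v$ and keeping all other labels, the winner has origin $J$. We write $\mathcal W(v)$ for the set of these intervals, and
$$
X(v)=\sum_{J\in\mathcal W(v)}\sqrt{|J|}.
$$

Whether $J$ is open does not depend on $\xi_J$. This fact will let us compute the probability that $v$ wins.

**Theorem 2.2.** *For all gains, all labels and all $v\in\mathcal V$,*
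$$
g([T],v)\le A\sum_{t=1}^T\langle q_t,g_t\rangle+7(L+1)+3\sqrt{\ln T}\,\big(\sqrt T+\sqrt2\,X(v)\big).
$$

*Sketch of proof.* If $J$ is not open, then $v$, entered at $J$, is eliminated at some $I\supseteq J$. The opponent that eliminates it is also present in the actual run, so the player collects that opponent's score. This score pays for the gain of $v$ from the start of $J$ to the end of $I$, up to the thresholds $\tau$. We tile $[T]$ by such stretches, using only the root and halves of open intervals. The full proof is in Appendix A.2.

## 3. Online convex optimization with $S$ bits

From now on $\mathcal V$ is the vertex set of $\Theta$, of size $N\in\{d,2d\}$. The losses are convex and differentiable, and they satisfy, for all $\theta,\theta'\in\Theta$:

- **(A1)** *Bounded gradients:* $\|\nabla\ell_t(\theta)\|_\infty\le G$.
- **(A2)** *Continuous gradients:* $\|\nabla\ell_t(\theta)-\nabla\ell_t(\theta')\|_\infty\le\omega(\|\theta-\theta'\|_1)$.

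The modulus $\omega:\mathbb R_+\to[0,2G]$ is continuous, concave and nondecreasing, with $\omega(0)=0$. Linear losses correspond to $\omega=0$, and $\beta$-smooth losses to $\omega(r)=\min\{\beta r,2G\}$. Hölder gradients are also covered.

### 3.1. Warmup: independent learners

Take $G=\beta=1$. By [3, Theorem 2], a chain of $m$ linear learners, each with regret $R$, has regret $O(R+T/m)$ for smooth losses. Each learner of the chain faces a sequence that is independent of its own randomness. We can therefore use the algorithm of [10], with $S/m$ bits per learner. The regret is then
$$
\tilde O\big(\sqrt{mdT/S}+T/m\big).
$$
With the best admissible $m$, average regret $\varepsilon$ is reached after $\tilde O(d/(S\varepsilon^3))$ rounds, provided that $S$ exceeds $1/\varepsilon$ by a polylogarithmic factor.

The factor $\sqrt m$ arises because each learner searches all $d$ coordinates by itself. Removing it will bring the number of rounds down to $\tilde O(d/(S\varepsilon^2))$.

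### 3.2. Tournaments that share an urn

We assume that $T=2^L$ with $L\ge2$. The general case follows by appending zero losses.

> **Algorithm 2: Chained tournaments**
>
> **Parameters:** an integer $m\ge A\ln T$, the step $\eta=A\ln T/m$, and a vertex $v_0$.
>
> Run $m$ copies of Algorithm 1, called *layers*. At round $t$:
>
> 1. Set $\theta^0_t=v_0$. Then, for $j=1,\dots,m$:
>    - Let the *urn* $\mathcal U^j_t$ be the multiset containing one copy of each vertex, plus the label of each trial active at round $t$ in layers $1,\dots,j-1$.
>    - For each $I\in\mathcal D$ that begins at $t$, draw $\xi^j_I$ uniformly from $\mathcal U^j_t$, with fresh randomness.
>    - Get the weights $q^j_t$ from layer $j$, and set
>    $$\theta^j_t=\theta^{j-1}_t+\eta\sum_v q^j_t(v)\,\big(v-\theta^{j-1}_t\big).$$
> 2. Predict $\hat\theta_t=\theta^m_t$.
> 3. Give layer $j$ the gains $g^j_t(v)=\lfloor Tr^j_t(v)\rfloor/T$, where
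> $$r^j_t(v)=\frac1{2G}\big\langle\nabla\ell_t(\theta^{j-1}_t),\,\theta^{j-1}_t-v\big\rangle\in[-1,1].$$

Since $\eta\le1$, all the points $\theta^j_t$ lie in $\Theta$. Gains are evaluated only at the labels of active trials.

**Theorem 3.1.** *There is a universal constant $C$ such that the following holds for $C\Lambda^5\le S\le d$. For a suitable $m$ of order $S/\Lambda^2$, Algorithm 2 uses at most $S$ bits, and under (A1) and (A2),*
$$
\mathbb E R_T\lesssim \Lambda^4\,G\sqrt{\frac{dT}S}+\Lambda^7\,T\,\omega\Big(\frac1S\Big).
$$
*Each round takes $O(S)$ arithmetic operations and $O(S)$ directional derivatives of $\ell_t$. The algorithm does not depend on $\omega$.*

The key step is the next lemma, in which $X_j(v)$ denotes the quantity of Definition 2.1 for layer $j$.

**Lemma 3.2.** *If $mK\le N$, then for every $v\in\mathcal V$,*
$$
\frac1m\sum_{j=1}^m\mathbb E X_j(v)\lesssim\Lambda^{3/2}\sqrt{\frac{NT}m}.
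$$

*Sketch of proof of Theorem 3.1.* Each open interval gives $v$ a chance to win a layer. A win adds a copy of $v$ to the urns of all later layers, from the origin of the winner until time $T$. The logarithm of the number of copies, summed over time, can grow by only $O(T\ln m)$ in total. This limits the number of open intervals and proves Lemma 3.2. By Theorem 2.2, each layer then makes an approximate Frank–Wolfe step, and the errors are small on average. Appendices A.3 and A.4 give the details.

For $\omega=0$, we recover the rate of [10] in expectation, by a different proof.

*Remark 3.1 (high probability).* The proof bounds $R_T$ by a nonnegative random variable whose mean satisfies the bound of Theorem 3.1. Run $k=\lceil\log_2(1/\delta)\rceil$ independent copies of the algorithm. By Markov's inequality, with probability at least $1-\delta$, one of them has regret at most twice that bound. Mixing the copies by exponentiated gradient adds $O(G\sqrt{T\ln(2k)})$ to the regret. With gradients rounded as in Step 3, the total memory is $O(kS)$.

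### 3.3. A matching lower bound

**Theorem 3.3.** *Let $1\le S\le d/128$, and let $\omega$ be any modulus as above. For every learner that uses $S$ bits, there is a loss sequence satisfying (A1) and (A2) on which*
$$
\mathbb E R_T\ge\frac1{128}\min\Big\{GT,\ G\sqrt{\frac{dT}S}+T\,\omega\Big(\frac1S\Big)\Big\}.
$$

Every learner has $R_T\le2GT$. Theorems 3.1 and 3.3 therefore give the minimax regret within a factor $O(\Lambda^7)$, for all $C\Lambda^5\le S\le d/128$.

The term $\sqrt{dT/S}$ is known [13, 14], and we include a short proof in our model. The second term comes from a counting argument, similar in spirit to the one used for adaptive adversaries in [11].

*Remark 3.2.* The choice $\omega(r)=2G\min\{1,Sr\}$ gives linear regret. Hence no learner with $S\le d/128$ has sublinear regret on all Lipschitz convex losses. Some regularity or structure is necessary.

### 3.4. Online linear regression

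Let $\Theta=\mathcal B_1$ and $\ell_t(\theta)=\varphi_t(\langle x_t,\theta\rangle)$, with $\|x_t\|_\infty\le1$. The example is revealed after $\hat\theta_t$ is chosen. This structure lets us handle nonsmooth losses as well.

**Theorem 3.4.** *Let $C\Lambda^5\le S\le d/128$, and let the responses satisfy $|y_t|\le1$. Up to a factor $O(\Lambda^7)$, the minimax expected regret of learners using $S$ bits is*
$$
\min\Big\{T,\sqrt{\frac{dT}S}+\frac TS\Big\}\quad\text{for }\varphi_t(z)=(y_t-z)^2,
$$
$$
\min\Big\{T,\sqrt{\frac{dT}S}+\frac T{\sqrt S}\Big\}\quad\text{for }\varphi_t(z)=|y_t-z|.
$$
*The second upper bound holds for all convex 1-Lipschitz functions $\varphi_t$, including the hinge and quantile losses. Both lower bounds hold for i.i.d. examples.*

In this model, adversarial data thus cost only polylogarithmic factors more than i.i.d. data. The inner products $\langle x_t,\theta^j_t\rangle$ can be updated from one layer to the next. The algorithm therefore reads only $O(S)$ coordinates of each $x_t$.

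The upper bounds also hold on the simplex. They then apply to the convex aggregation of $d$ forecasters whose predictions are the coordinates of $x_t$.

## Conclusion

Competing with all mixtures of $d$ experts in $S$ bits costs the same regret as competing with one expert, plus a term $T\omega(1/S)$, up to polylogarithmic factors. Both terms are necessary. We have not optimized the powers of $\Lambda$, and the range $S<C\Lambda^5$ is not covered by the upper bound. Our algorithm differentiates $\ell_t$ at $m$ different points. We do not know whether the same rate can be reached from the gradient at $\hat\theta_t$ alone.

## References

[1] A. Aamand, J. Y. Chen, H. L. Nguyen and S. Silwal. Improved space bounds for learning with experts. arXiv:2303.01453, 2023.

[2] H. Asi, V. Feldman, S. Kale, T. Koren, M. Singhal and K. Talwar. A few experts suffice: near-optimal (private) online learning with limited subscriptions. arXiv:2612.28113, 2026.

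[3] A. Beygelzimer, E. Hazan, S. Kale and H. Luo. Online gradient boosting. *NeurIPS*, 2015.

[4] V. Braverman, S. Garg, C. Wang, D. P. Woodruff and S. Zhou. Online learning with limited information in the sliding window model. arXiv:2601.03533, 2026.

[5] N. Cesa-Bianchi, Y. Mansour and G. Stoltz. Improved second-order bounds for prediction with expert advice. *Machine Learning*, 2007.

[6] E. Even-Dar, M. Kearns, Y. Mansour and J. Wortman. Regret to the best vs. regret to the average. *Machine Learning*, 2008.

[7] E. Hazan and T. Koren. Linear regression with limited observation. *ICML*, 2012.

[8] J. Kivinen and M. K. Warmuth. Exponentiated gradient versus gradient descent for linear predictors. *Information and Computation*, 1997.

[9] B. Mirzasoleiman, A. Badanidiyuru, A. Karbasi, J. Vondrák and A. Krause. Lazier than lazy greedy. *AAAI*, 2015.

[10] B. Peng and A. Rubinstein. Near optimal memory-regret tradeoff for online learning. *FOCS*, 2023.

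[11] B. Peng and F. Zhang. Online prediction in sub-linear space. *SODA*, 2023.

[12] A. Sani, G. Neu and A. Lazaric. Exploiting easy data in online optimization. *NeurIPS*, 2014.

[13] O. Shamir. Fundamental limits of online and distributed algorithms for statistical learning and estimation. *NeurIPS*, 2014.

[14] V. Srinivas, D. P. Woodruff, Z. Xu and S. Zhou. Memory bounds for the experts problem. *STOC*, 2022.

[15] J. Steinhardt and J. Duchi. Minimax rates for memory-bounded sparse linear regression. *COLT*, 2015.

[16] J. Steinhardt, G. Valiant and S. Wager. Memory, communication, and statistical queries. *COLT*, 2016.

[17] S. J. Szarek. On the best constants in the Khinchin inequality. *Studia Mathematica*, 1976.

[18] O. Wintenberger. Optimal learning with Bernstein online aggregation. *Machine Learning*, 2017.

## Appendix A. Proofs

### A.1. Proof of Lemma 2.1

If $|I|<4\ln T$, then $g(I,v)\le|I|\le\tau_I$. The reward and the bets are then all zero.

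Otherwise, write $g_t=g_t(v)$. Since $e^{x-x^2}\le1+x$ for $|x|\le1/2$, we have $z_{t+1}\le z_t(1+\kappa g_t)$. Hence
$$
1+z_{t+1}\le(1+z_t)(1+\kappa b_tg_t)\le(1+z_t)\,e^{\kappa b_tg_t}.
$$
Let $z$ be the value given by (1) after the last round of $I$. Then
$$
\ln z=\kappa g(I,v)-\kappa^2|I|-\ln T=\kappa\big(g(I,v)-2\sqrt{|I|\ln T}\big).
$$
Multiplying the one-step inequalities gives
$$
\kappa\sum_{t\in I}b_tg_t\ge\ln(1+z)-\ln(1+1/T)\ge\kappa\rho(I,v)-1/T .
$$
The lemma follows, because $1/\kappa\le\sqrt{|I|}$. ∎

### A.2. Proof of Theorem 2.2

Let $\Gamma$ be the sum of the rewards of all the trials that are run.

*Step 1: the player collects the rewards.* Each dyadic interval carries at most two trials, and
$$
2\sum_{I\in\mathcal D}\frac{\sqrt{|I|}}T=2\sum_{l=0}^L2^{-l/2}\le7 .
$$
Summing Lemma 2.1 over the trials yields
$$
\Gamma\le K\sum_t\langle q_t,g_t\rangle+7. \tag{2}
$$

*Step 2: scores are sums of rewards.* For dyadic intervals $J\subseteq I$, let $\mathcal P(J,I)$ consist of $J$ and of the right halves $H^+$ of all $H\in\mathcal D$ with $J\subseteq H^-$ and $H\subseteq I$. This family partitions $\{\min J,\dots,\max I\}$. By induction on $I$, a contestant at $I$ with origin $J$ and label $v$ has score
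$$
\sigma(J,I,v)=\sum_{P\in\mathcal P(J,I)}\rho(P,v).
$$
For the actual champion of $I$, these terms are rewards of distinct trials run inside $I$. Rewards are nonnegative, and each trial lies inside at most $L+1$ dyadic intervals. Therefore
$$
\sum_{I\in\mathcal D}s_I\le(L+1)\Gamma. \tag{3}
$$

*Step 3: intervals that are not open are paid for.* Fix $v$. We claim that if $J\notin\mathcal W(v)$ or $|J|=1$, there is a dyadic interval $I(J)\supseteq J$ with
$$
\sigma(J,I(J),v)\le s_{I(J)}, \tag{4}
$$
where the right side is the score in the actual run.

If $|J|=1$, take $I(J)=J$, since $\rho(J,v)=0$. Otherwise, replace $\xi_J$ by $v$, and let $I(J)$ be the interval at which the contestant of origin $J$ is eliminated. One of its opponents there has score at least $\sigma(J,I(J),v)$. The opponents' scores depend only on the gains and on labels other than $\xi_J$. This opponent is thus also a contestant at $I(J)$ in the actual run, with the same score. This proves (4).

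*Step 4: tiling.* Let $\mathcal T$ be the set of dyadic intervals all of whose strict ancestors are in $\mathcal W(v)$. It is a subtree containing the root, in which each node has zero or two children. Its leaves partition $[T]$, and each of its nodes is a union of leaves. Each leaf is either a singleton or not open, so (4) applies to it. Every node of $\mathcal T$ other than the root is a half of an open interval, so
$$
\sum_{P\in\mathcal T}\sqrt{|P|}\le\sqrt T+\sqrt2\,X(v). \tag{5}
$$

Let $J_1$ be the leaf that contains round 1. Given $J_k$, put $I_k=I(J_k)$, which belongs to $\mathcal T$. If $\max I_k=T$, stop. Otherwise, let $J_{k+1}$ be the leaf that begins at $\max I_k+1$.

Together, the families $\mathcal P(J_k,I_k)$ partition $[T]$. Their members belong to $\mathcal T$, because each one is $J_k$ or a half of a strict ancestor of $J_k$. The intervals $I_k$ are distinct, because they end at different rounds. Finally,
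$$
g(P,v)\le\rho(P,v)+\tau_P\le\rho(P,v)+3\sqrt{|P|\ln T}.
$$
Summing over the partition, and using (4), (3) and (5), we get
$$
g([T],v)\le\sum_ks_{I_k}+3\sqrt{\ln T}\sum_{P\in\mathcal T}\sqrt{|P|}\le(L+1)\Gamma+3\sqrt{\ln T}\,\big(\sqrt T+\sqrt2\,X(v)\big).
$$
Substituting (2) completes the proof. ∎

### A.3. Proof of Lemma 3.2

Generate each label $\xi^j_I$ from its urn and an independent uniform variable $\zeta^j_I$. Let $\mathcal F_j$ be the $\sigma$-field generated by all the $\zeta^k_I$ with $k\le j$ and $I\in\mathcal D$. It describes the first $j$ layers over the *whole* horizon.

The losses are fixed in advance, and no layer influences an earlier one. So all the gains $g^j_t$ and urns $\mathcal U^j_t$, for $t\le T$, are $\mathcal F_{j-1}$-measurable. Conditionally on $\mathcal F_{j-1}$, the labels of layer $j$ are independent.

*Step 1: the potential.* Fix $v$. Let $n^j_t$ be the number of layers $k\le j$ whose winner has label $v$ and an origin that begins at or before $t$. This number is $\mathcal F_j$-measurable and nondecreasing in $t$. Define
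$$
\Phi_j=\sum_{t=1}^Th(n^j_t),\qquad h(n)=\sum_{i=1}^n\frac1i .
$$
Then $\Phi_0=0$ and $\Phi_m\le T(1+\ln m)$.

For a given layer $j$, put
$$
w_t=\frac1{1+n^{j-1}_t},\qquad W_t=\sum_{s=t}^Tw_s .
$$
The sequence $(w_t)$ is nonincreasing, with values in $[1/m,1]$.

The winner of layer $j$ has label $v$ and origin $J$ exactly when $J\in\mathcal W_j(v)$ and $\xi^j_J=v$. In that case the count increases by one at each $t\ge\min J$. Hence
$$
\Phi_j-\Phi_{j-1}=\sum_{J\in\mathcal D}\mathbf 1\{J\in\mathcal W_j(v)\}\,\mathbf 1\{\xi^j_J=v\}\,W_{\min J}.
$$
The two indicators are conditionally independent given $\mathcal F_{j-1}$, since the first does not involve $\xi^j_J$.

A winner's label is carried by an active trial from the start of its origin onward. So $\mathcal U^j_t$ contains at least $1+n^{j-1}_t$ copies of $v$. It has at most $N+mK\le2N$ elements. Thus
$$
\mathbb P(\xi^j_J=v\mid\mathcal F_{j-1})\ge\frac1{2N\,w_{\min J}} .
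$$
Setting
$$
Y_j=\sum_{J\in\mathcal W_j(v)}\frac{W_{\min J}}{w_{\min J}},
$$
we obtain $\mathbb E[\Phi_j-\Phi_{j-1}]\ge\mathbb E Y_j/(2N)$. Summing over the layers,
$$
\sum_{j=1}^m\mathbb E Y_j\le2NT(1+\ln m). \tag{6}
$$

*Step 2: from $Y_j$ to $X_j$.* Call $J$ *regular* if $w_{\max J}\ge w_{\min J}/2$. Dyadic intervals of a given length are disjoint, so at most $\log_2m$ of them are not regular. The irregular intervals therefore contribute to $X_j(v)$ at most
$$
\log_2m\sum_{l=0}^L2^{l/2}\le4\sqrt T\log_2m .
$$

If $J$ is regular, then $w_{\min J}\le2w_t$ and $W_{\min J}\ge W_t$ for all $t\in J$. Hence
$$
|J|\,\frac{w_{\min J}}{W_{\min J}}\le2\sum_{t\in J}\frac{w_t}{W_t}.
$$
For $t<T$, we have $w_t/W_t=1-W_{t+1}/W_t\le\ln(W_t/W_{t+1})$. Since $W_1\le T$ and $W_T\ge1/m$, this gives $\sum_{t\le T}w_t/W_t\le1+\ln(mT)$. Summing over the $L+1$ possible lengths,
$$
\sum_{J\text{ regular}}|J|\,\frac{w_{\min J}}{W_{\min J}}\le2(L+1)\big(1+\ln(mT)\big)\lesssim\Lambda^2 .
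$$
The Cauchy–Schwarz inequality, applied to the regular open intervals, now yields
$$
X_j(v)\lesssim\Lambda\sqrt{Y_j}+\Lambda\sqrt T .
$$
By Jensen's inequality and (6),
$$
\frac1m\sum_j\mathbb E X_j(v)\lesssim\Lambda\sqrt{\frac{NT(1+\ln m)}m}+\Lambda\sqrt T .
$$
Since $m\le N$, the right side is $\lesssim\Lambda^{3/2}\sqrt{NT/m}$. ∎

### A.4. Proof of Theorem 3.1

*Memory and time.* For each active trial, a layer stores the label and the partial sum of the gains. For a trial $(I^+,c_{I^-})$, it also stores $s_{I^-}$. These data determine the bets, by (1), and the champions of the intervals that end at the current round. Origins need not be stored.

All sums and scores are multiples of $1/T$ in $[-T,T]$. A layer therefore needs at most $C_0\Lambda^2$ bits, where we choose the universal constant $C_0$ so that also $K\le C_0\Lambda^2$.

Take $m=\lfloor S/(C_0\Lambda^2)\rfloor$. Then $mK\le S\le N$. We have $A\ln T\lesssim\Lambda^3$, so $m\ge A\ln T$ if $C$ is large enough.

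A round involves at most $mK$ trials. Each one needs $O(1)$ operations and one directional derivative. The points $\theta^j_t$ are represented by the scalars $1-\eta\sum_vq^j_t(v)$ and the sparse vectors $q^j_t$.

*Regret.* Let $\theta^*$ minimize $\sum_t\ell_t$ over $\Theta$, and write $\theta^*=\sum_vu_vv$ as a convex combination of vertices. The weights $u_v$ are deterministic. Define
$$
\Delta_j=\frac1{2G}\sum_{t=1}^T\big(\ell_t(\theta^j_t)-\ell_t(\theta^*)\big),\qquad \Pi_j=\sum_{t=1}^T\langle q^j_t,g^j_t\rangle .
$$
Then $\Delta_0\le T$ and $R_T=2G\Delta_m$.

Convexity, the inequality $r^j_t\le g^j_t+1/T$ and Theorem 2.2 give
$$
\Delta_{j-1}\le\sum_vu_v\sum_tr^j_t(v)\le A\,\Pi_j+\varepsilon_j, \tag{7}
$$
where
$$
\varepsilon_j=1+7(L+1)+3\sqrt{\ln T}\Big(\sqrt T+\sqrt2\sum_vu_vX_j(v)\Big)\ge0 .
$$

Next, $\|\theta^j_t-\theta^{j-1}_t\|_1\le2\eta$. By convexity and (A2),
$$
\ell_t(\theta^j_t)-\ell_t(\theta^{j-1}_t)\le\big\langle\nabla\ell_t(\theta^j_t),\theta^j_t-\theta^{j-1}_t\big\rangle\le-2G\eta\,\langle q^j_t,r^j_t\rangle+2\eta\,\omega(2\eta).
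$$
Since $r^j_t\ge g^j_t$ and $q^j_t\ge0$, summing over $t$ gives
$$
\Delta_j\le\Delta_{j-1}-\eta\,\Pi_j+\eta T\omega(2\eta)/G .
$$

Put $\gamma=\eta/A=\ln T/m\le1$. Combining the last inequality with (7),
$$
\Delta_j\le(1-\gamma)\Delta_{j-1}+\gamma\big(\varepsilon_j+AT\omega(2\eta)/G\big).
$$
We unroll this recursion, using $(1-\gamma)^m\le1/T$ and $\gamma\sum_{k\ge0}(1-\gamma)^k\le1$. This yields the pathwise bound
$$
R_T\le2G\Big(1+\frac{\ln T}m\sum_{j=1}^m\varepsilon_j\Big)+2AT\,\omega(2\eta).
$$

By Lemma 3.2, the mean of the first term is
$$
\lesssim G\Lambda^3\sqrt{NT/m}\lesssim G\Lambda^4\sqrt{dT/S}.
$$
For the second term, $A\lesssim\Lambda^2$ and $\eta\lesssim\Lambda^5/S$. Concavity gives $\omega(\lambda r)\le\lambda\omega(r)$ for $\lambda\ge1$. The second term is therefore $\lesssim\Lambda^7T\omega(1/S)$. ∎

### A.5. Proof of Theorem 3.3

We draw the losses at random, independently of the seed $\zeta$. A lower bound on the average regret then holds for at least one fixed sequence. We may also fix $\zeta$, so the learner is deterministic.

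We allow predictions anywhere in $\mathcal B_1$ and use comparators in the simplex. This covers both choices of $\Theta$. At each round, the prediction lies in a set of at most $2^S$ points that does not depend on the losses.

**Lemma A.1.** *Let $S\le d/128$, and let $U$ be a uniformly random $S$-subset of $[d]$. Fix at most $2^S$ points of $\mathcal B_1$. With probability at least $1/2$, each of these points $\theta$ satisfies $\theta_i<1/(2S)$ for at least $S/2$ indices $i\in U$.*

*Proof.* For one point $\theta$, at most $2S$ coordinates are at least $1/(2S)$. The probability that $U$ contains at least $\lceil S/2\rceil$ of them is at most
$$
2^S(2S/d)^{S/2}\le4^{-S}.
$$
A union bound over the points gives failure probability at most $2^{-S}\le1/2$. ∎

The second lemma is a data-processing inequality of the type used in [13, 15]. Let $Q$ be the uniform law of $(x,y)\in\{\pm1\}^d\times\{\pm1\}$. For $\|u\|_1\le1/2$, let $P_u$ have density $1+y\langle u,x\rangle$ with respect to $Q$. Under $P_u$, the vector $x$ is uniform and $\mathbb E[yx]=u$. Suppose that $\ell_t$ is a function of $(x_t,y_t)$, and that the examples are i.i.d. with law $P_u$. Write $\mathbb P_u$ for the law of $(M_1,\dots,M_T)$.

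**Lemma A.2.** *If $\delta>0$ and $\|u\|_1+\delta\le1/2$, then*
$$
\sum_{i=1}^d\mathrm{KL}(\mathbb P_u\,\|\,\mathbb P_{u+\delta e_i})\le3\delta^2ST .
$$

*Proof.* Fix a round and the previous state. The update partitions the examples into at most $2^S$ nonempty cells $E$. Let $\mu(E)=\mathbb E_Q[yx\mid E]$.

Under $Q$, the coordinates of $yx$ are independent uniform signs. With $\mu=\mu(E)$, Jensen's inequality gives
$$
e^{\|\mu\|_2^2}\le\mathbb E_Q\big[e^{\langle\mu,yx\rangle}\,\big|\,E\big]\le e^{\|\mu\|_2^2/2}/Q(E).
$$
So $\|\mu(E)\|_2^2\le2\ln(1/Q(E))$.

Moreover, $P_{u+\delta e_i}(E)-P_u(E)=\delta Q(E)\mu_i(E)$ and $P_{u+\delta e_i}(E)\ge Q(E)/2$. We bound each Kullback–Leibler divergence by the $\chi^2$ divergence. The sum over $i$ of the divergences between the laws of the next state is then at most
$$
2\delta^2\sum_EQ(E)\|\mu(E)\|_2^2\le4\delta^2\sum_EQ(E)\ln\frac1{Q(E)}\le4\delta^2S\ln2\le3\delta^2S .
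$$
The chain rule over the $T$ rounds finishes the proof. ∎

*The term $\sqrt{dT/S}$.* Take $\ell_t(\theta)=-Gy_t\langle x_t,\theta\rangle$, which satisfies (A1) and (A2) for every $\omega$. Draw the examples from $P_{\delta e_i}$, where $i$ is uniform in $[d]$ and
$$
\delta=\min\big\{1/2,\sqrt{d/(6ST)}\big\}.
$$
The expected regret against $e_i$ at round $t$ is $G\delta\,\mathbb E[1-\hat\theta_{t,i}]$.

At most two coordinates of $\hat\theta_t$ are at least $1/2$. By Pinsker's inequality and Lemma A.2 with $u=0$,
$$
\frac1d\sum_i\mathbb P_{\delta e_i}\big(\hat\theta_{t,i}\ge1/2\big)\le\frac2d+\sqrt{\frac{3\delta^2ST}{2d}}\le\frac1{64}+\frac12 .
$$
Hence
$$
\mathbb E R_T\ge\frac{G\delta T}5\ge\frac G{13}\min\big\{T,\sqrt{dT/S}\big\}. \tag{8}
$$

*The term $T\omega(1/S)$.* Draw $U$ as in Lemma A.1. At every round, use the loss
$$
\ell(\theta)=\frac12\sum_{i\in U}\int_0^{(1/S-\theta_i)_+}\omega(r)\,dr .
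$$
Its partial derivatives are $-\frac12\omega((1/S-\theta_i)_+)$ for $i\in U$, and zero otherwise. So $\ell$ is convex and satisfies (A1). It satisfies (A2) because $\omega$ is nondecreasing and subadditive. It vanishes at the point $\mathbf 1_U/S$ of the simplex.

At each round, Lemma A.1 and the concavity of $\omega$ show that, with probability at least $1/2$,
$$
\ell(\hat\theta_t)\ge\frac S4\int_0^{1/(2S)}\omega(r)\,dr\ge\frac{\omega(1/(2S))}{16}\ge\frac{\omega(1/S)}{32}.
$$
Thus $\mathbb E R_T\ge T\omega(1/S)/64$. The larger of this bound and (8) is at least their average, which proves the theorem. ∎

### A.6. Proof of Theorem 3.4

*Upper bounds.* The regret is always $O(T)$. The square loss satisfies (A1) and (A2) with $G=4$ and $\omega(r)=\min\{2r,8\}$, so Theorem 3.1 applies.

Now let $\varphi_t$ be convex and 1-Lipschitz, and let
$$
\tilde\varphi_t(z)=\min_{z'}\Big\{\varphi_t(z')+\tfrac{\sqrt S}2(z-z')^2\Big\}
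$$
be its Moreau envelope. This function is convex and 1-Lipschitz, its derivative is $\sqrt S$-Lipschitz, and $0\le\varphi_t-\tilde\varphi_t\le1/(2\sqrt S)$.

Run Algorithm 2 on the losses $\tilde\varphi_t(\langle x_t,\cdot\rangle)$. They satisfy (A1) and (A2) with $G=1$ and $\omega(r)=\min\{\sqrt S\,r,2\}$, so $\omega(1/S)=1/\sqrt S$. Returning to the original losses adds at most $T/(2\sqrt S)$ to the regret.

*The terms $T/S$ and $T/\sqrt S$.* Draw $U$ as in Lemma A.1 and put $u=\mathbf 1_U/S$. Let $x_t$ be uniform in $\{\pm1\}^d$, and let $y_t=\langle x_t,u\rangle$. Then $u$ has zero loss. At each round, with probability at least $1/2$, we have $\|\hat\theta_t-u\|_2^2\ge1/(8S)$.

Given $\hat\theta_t$ and $U$, the expected square loss is $\|\hat\theta_t-u\|_2^2$. The expected absolute loss is at least $\|\hat\theta_t-u\|_2/\sqrt2$, by Khintchine's inequality $\mathbb E|\langle x,w\rangle|\ge\|w\|_2/\sqrt2$ [17]. The expected regrets are therefore at least $T/(16S)$ and $T/(8\sqrt S)$, respectively.

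*The term $\sqrt{dT/S}$ for the absolute loss.* If $y\in\{\pm1\}$ and $\theta\in\mathcal B_1$, then $|y-\langle x,\theta\rangle|=1-y\langle x,\theta\rangle$. So (8) applies with $G=1$.

*The term $\sqrt{dT/S}$ for the square loss.* Let $k=\lceil\sqrt{3ST/d}\,\rceil$. If $k>S$, then $3T>dS$, so $\sqrt{dT/S}\le\sqrt3\,T/S$. The bound $T/(16S)$ is then enough.

Suppose that $k\le S$, and let $\delta=1/(2k)$. Draw a uniform $k$-subset $U$ of $[d]$, and draw the examples from $P_u$ with $u=\delta\mathbf 1_U$. The excess risk of a point $\theta$ over $u$ is
$$
\|\theta-u\|_2^2\ge\frac{\delta^2}4\,\#\{i\in U:\theta_i<\delta/2\}.
$$

Let $i$ be uniform in $U$, and put $U'=U\setminus\{i\}$ and $u'=\delta\mathbf 1_{U'}$. Given $U'$, the index $i$ is uniform on a set of at least $d/2$ elements. At most $4k$ coordinates of $\hat\theta_t$ are at least $\delta/2$. Apply Pinsker's inequality and Lemma A.2 at $u'$, and average over $i$ given $U'$. This gives
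$$
\mathbb E_i\,\mathbb P_{u'+\delta e_i}\big(\hat\theta_{t,i}\ge\delta/2\big)\le\frac{8k}d+\sqrt{\frac{3\delta^2ST}d}\le\frac1{16}+\frac12 .
$$
The expected excess risk at each round is thus at least
$$
\frac{\delta^2}4\cdot\frac{7k}{16}=\frac7{256k}.
$$
Since $k\le2\max\{1,\sqrt{3ST/d}\}$, we conclude that $\mathbb E R_T\gtrsim\min\{T,\sqrt{dT/S}\}$.

For each of the two losses, taking the larger of its two lower bounds completes the proof. ∎
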